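\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\cyc}{\mathrm{cyc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Giant components of random graphs with given degrees]{Uniqueness and diameter for giant components of random graphs with given degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\cD)$ be a uniformly random simple graph with degree sequence $\cD$. Addario-Berry, Reed and Yap showed that whenever $G(\cD)$ has a giant component, that component is unique with high probability. They also bounded the diameter of every component and the order and number of cycles of the other components. We give a short proof of their theorem. It rests on one estimate, obtained by performing many switchings at once, which applies in the same way however large the degrees are.
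\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Given integers $d_1\le\dots\le d_n$, write $\cD=(d_1,\dots,d_n)$ and let $\cG(\cD)$ be the set of simple graphs on $\{1,\dots,n\}$ in which each vertex $i$ has degree $d_i$. If this set is nonempty we call $\cD$ \emph{feasible}, and we let $G=G(\cD)$ be a uniform sample from it. We write $m$ for the number of edges of $G$ and $n_d$ for the number of its vertices of degree $d$.

We work with a sequence $(\cD_\ell)_{\ell\ge1}$ of feasible degree sequences whose lengths tend to infinity, and usually suppress $\ell$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $\ell\to\infty$. We say that $G(\cD_\ell)$ \emph{has a giant component} if, for some fixed $\gamma>0$, whp one of its components has at least $\gamma n$ vertices.

Isolated vertices play no role, so we take $n_0=0$. Vertices of degree two either form cycle components or subdivide edges, so the relevant measure of size is $m^{\neq2}:=m-n_2$. Our purpose is to give a short proof of the main theorem of Addario-Berry, Reed and Yap \cite[Theorem~1.1]{ARY}.

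\begin{thm}\label{thm:main}
Let $h(n)\to\infty$, and let $(\cD_\ell)_{\ell\ge1}$ be feasible degree sequences with $n_0=0$ for which $G(\cD_\ell)$ has a giant component. Then whp
\begin{enumerate}
\item every component has diameter $O\big(\frac{m\log m^{\neq2}}{m^{\neq2}}\big)$, and
\item every component other than the largest contains at most one cycle and has
\[
O\Big(\max\Big\{n^{1/3}h(n),\ \frac{m\log m^{\neq2}}{m^{\neq2}}\Big\}\Big)
\]
vertices.
\end{enumerate}
\end{thm}

Examples in \cite{ARY} show that the first bound is tight up to the logarithm, and that the exponent $1/3$ cannot be lowered. Our proof allows $n^{1/3}$ to be replaced by $(n-n_2)^{1/3}$.

The lazy random walk on a connected graph $H$ has mixing time at most $8\,\mathrm{diam}(H)|E(H)|$ \cite[Corollary~4.2]{NP}. So Theorem~\ref{thm:main} alone gives the following slight sharpening of \cite[Corollary~1.4]{ARY}.

\begin{cor}
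Under the hypotheses of Theorem~\ref{thm:main}, whp every component has mixing time $O(n^2\log n)$.
\end{cor}

\begin{proof}
If $m\le2n$, bound the diameter by $n$. Otherwise $m^{\neq2}\ge m/2$, so whp every diameter is $O(\log n)$, while $m\le n^2$.
\end{proof}

Theorems~1.2 and~1.5 of \cite{ARY} give finer bounds, notably on the mixing time, under extra hypotheses on $\cD$. We do not reprove those results.

\subsection{The existence of giant components}

Let $M=2m^{\neq2}$, which is the sum of the degrees different from two. Let $j_\cD$ be the least $j$ with $\sum_{i\le j}d_i(d_i-2)>0$, or $n$ if there is no such $j$, and put $R_\cD=\sum_{i\ge j_\cD}d_i$. Joos, Perarnau, Rautenbach and Reed used these quantities to characterize the sequences with a giant component. We need only the necessity of their condition, which turns the hypothesis of Theorem~\ref{thm:main} into a statement about degrees, as it does in \cite{ARY}.

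\begin{thm}[{\cite[Theorems 1 and 6]{JPRR}}]\label{thm:JPRR}
If $n_0=0$ and $G(\cD_\ell)$ has a giant component, then $M\to\infty$ and $\liminf R_\cD/M>0$.
\end{thm}

This and a Chernoff bound are the only results quoted in our proof of Theorem~\ref{thm:main}.

\subsection{Related work}

Molloy and Reed \cite{MR} located the threshold for a giant component in $G(\cD)$ under regularity assumptions. These were relaxed in \cite{JL,BR} and removed in \cite{JPRR}. For sparse sequences with a limiting degree distribution, the diameter was found by Fernholz and Ramachandran \cite{FR}. With no upper bound on the degrees, Addario-Berry and Crudele \cite{AC} proved that minimum degree three gives connectivity and logarithmic diameter whp, and Addario-Berry, Reed and Yuan \cite{ARYu} bounded the probability that $G(\cD)$ is disconnected.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{ARY}. It divides degree sequences into three classes according to the influence of their largest degrees. The first class is treated by an exploration process, a study of the kernel and the trees attached to it, and conductance bounds at all scales, which also yield the mixing time results. The other two need separate switching arguments for vertices in several ranges of degree. We use no such division, and no martingales, kernel or conductance.

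Several of our ingredients are borrowed. Switchings have been used to estimate probabilities in $G(\cD)$ since the work of McKay \cite{McK}. Suppressing the vertices of degree two and switching the resulting paths comes from \cite{JPRR}, and the lengths of these paths are described by random compositions in \cite{AC,ARY}. From \cite{ARY} we take the truncation of $d_i-2$ at a constant, the use of breadth-first order to encode subgraphs, the use of a shortest path to count reverse switchings, and the pair of switchings responsible for the exponent $1/3$. Turning an edge around to make a switching valid appears in \cite{ARYu}. Packing balls along a shortest path is classical; see \cite{EPPT}. What we add is the count of simultaneous switchings in Section~\ref{sec:switch}.

\subsection{Our approach}

\subsubsection{Switching}

Here is a sketch of the idea when all degrees are $1$ or $3$. In this case there is a giant component if $3n_3$ exceeds $n_1$ by a constant factor. Suppose that $v$ lies in a small tree component with $t$ vertices of degree three, and hence $t+2$ leaves. Choose $p$ leaf edges $u_ia_i$ of this component, with $u_i$ the leaf, and $p$ edges $w_ix_i$ elsewhere, with $w_i$ of degree three. Replace them by the edges $w_ia_i$ and $u_ix_i$. When $p/t$ is small there are about $(t\cdot3n_3)^p$ ways to do so.

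To undo the operation we name the $p$ leaves, and then search the new graph from $v$, announcing which of the vertices of degree three that we meet are the $w_i$. The search does not continue past these, so it makes at most $t+p$ such encounters. There are therefore at most $((t+p)n_1)^p$ ways back. Taking $p$ to be a small multiple of $t$ shows that the component has probability exponentially small in $t$.

The same count applies to any ball of small volume that grows slowly, with non-tree edges playing the part of leaf edges. Large degrees cause little trouble, because we switch edges inside the ball with edges well outside it, and so never duplicate an existing edge.

\subsubsection{Bounding diameter and order via volume}

It follows that balls grow exponentially until they exhaust their component or hold a constant fraction of the total degree. Only boundedly many balls of the latter kind can be disjoint, which bounds the diameter. That bound in turn makes it easy to show that only one component is large. The other components are controlled by the same count, with its first two or three switchings chosen specially.

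\subsection{Notation and outline}

A \emph{leaf} is a vertex of degree one, and a \emph{branch vertex} is one of degree at least three. A \emph{thread} is a nontrivial path of $G$ whose ends have degree different from two and whose internal vertices have degree two; we allow the two ends to coincide. A thread is \emph{subdivided} if it has an internal vertex. Let $J=J(G)$ be the multigraph whose vertices are the leaves and branch vertices and whose edges are the threads. It has $M/2$ edges and $\nu:=n-n_2\le M$ vertices, and $G$ consists of a subdivision of $J$ and some cycle components. For $S\subseteq V(J)$ put $d(S)=\sum_{i\in S}d_i$.

A \emph{dart} is a pair $(u,a)$ with $u\in V(J)$ and $ua\in E(G)$. Its \emph{tail} is $u$ and its \emph{head} is $a$. There are $M$ darts, one at each end of each thread. To \emph{switch} darts $(u,a)$ and $(w,x)$ on different threads is to replace the edges $ua,wx$ by $wa,ux$. Thus the two threads exchange their ends $u$ and $w$, and all degrees are preserved.

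From now on we assume the hypotheses of Theorem~\ref{thm:main}, and that $M$ is sufficiently large. Logarithms are natural. The positive constants $c$ and $C$, whose values may change, and those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on a lower bound for $R_\cD/M$.

Section~\ref{sec:two} compares $G$ with $J$. Section~\ref{sec:switch} proves the switching estimate. Section~\ref{sec:comp} applies it to the components of $J$ and completes the proof.

\section{Vertices of Degree Two}\label{sec:two}

\subsection{Bounding the cycle components}

Let $\cyc(G)$ be the number of vertices in cycle components of $G$.

\begin{prop}\label{prop:cycles}
$\E{\cyc(G)}\le n_2/M$.
\end{prop}

\begin{proof}
Choose an oriented edge $ab$ of a cycle component and a dart $(w,x)$, in $2M\cyc(G)$ ways, and replace $ab,wx$ by $wa,bx$. This gives a graph $G'\in\cG(\cD)$. From $G'$ and the pair $(b,x)$ we can recover $a$ and $w$, and hence $G$, by walking from $b$ away from $x$ until we reach a vertex whose degree is not two. As $d_b=2$, each $G'$ offers at most $2n_2$ pairs $(b,x)$. Hence $2M\,\E{\cyc(G)}\le2n_2$.
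\end{proof}

\subsection{Bounding the lengths of threads}

To tell parallel edges apart, number the darts at each vertex uniformly at random. By conditioning on $J$ we mean conditioning on how the threads pair up these $M$ numbered positions. For a set $F$ of threads, let $s(F)$ be the number that are subdivided.

\begin{prop}\label{prop:lengths}
Condition on $J$ and fix $F\subseteq E(J)$. With probability at least $1-2M^{-3}$, the total length of the threads in $F$ is at most
\[
C\Big(|F|+\frac mM\big(s(F)+\log M\big)\Big).
\]
\end{prop}

\begin{proof}
Condition also on the cycle components, and let $x_e$ be the number of internal vertices of the thread $e$. The sum of the $x_e$ is now fixed. Simplicity of $G$ means that $x_e\ge2$ for each loop, and that in each class of two or more parallel non-loop edges at most one has $x_e=0$. All vectors $(x_e)$ meeting these constraints are equally likely, since each can be filled with the available vertices of degree two in the same number of ways.

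Condition further on which edges of these parallel classes have $x_e=0$, and call all other edges of $J$ \emph{free}. There are $q\ge M/4$ free edges. For these, $x_e=b_e+y_e$, where $b_e\in\{0,1,2\}$ is fixed and $(y_e)$ is uniform among nonnegative integer vectors with some fixed sum $N\le n_2$. Represent $(y_e)$ by a uniformly random word with $N$ stars and $q-1$ bars, listing first the free edges of $F$, of which there are $k$, say. The proportion of bars is $\theta=(q-1)/(N+q-1)\ge M/(5m)$.

Let $\lambda=\lceil24(k+\log M)/\theta\rceil$. If the first $k$ of the $y_e$ sum to at least $\lambda$, then the first $\lambda$ symbols include at most $k$ bars. A hypergeometric variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$ \cite[Theorems~2.1 and~2.10]{JLR}, and here $\mu=\lambda\theta$. So with probability at least $1-M^{-3}$ the total length is at most $3|F|+\lambda$.

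This suffices if $\theta\ge1/16$ or $k\le5\log M$, so suppose that neither holds. Any $j$ given $y_e$ all vanish with probability at most $\theta^j$. Hence at least half of the first $k$ vanish with probability at most $2^k\theta^{k/2}\le2^{-k}\le M^{-3}$. Outside this event $k\le2s(F)$, and the bound follows.
\end{proof}

\section{Switching out of a Ball}\label{sec:switch}

By Theorem~\ref{thm:JPRR} we can fix an integer $D\ge100$ such that $R_\cD\ge12M/D$ for all large $\ell$. Set
\[
\eps=1/D,\qquad\delta=\eps^3,\qquad
f(w)=\begin{cases}\min\{d_w-2,D\}&\text{if }d_w\ge3,\\0&\text{otherwise,}\end{cases}
\]
and write $f(S)=\sum_{w\in S}f(w)$. A \emph{port} is a triple $(w,x,\tau)$, where $(w,x)$ is a dart and $\tau\in\{1,\dots,f(w)\}$. The next lemma is our only use of the lower bound on $R_\cD$.

\begin{lem}\label{lem:ports}
There are at least $n_1+11\eps M$ ports.
\end{lem}

\begin{proof}
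The number of ports is $\sum_id_if(i)$. Let $j=j_\cD$. If $d_j\ge D+2$, the sum is at least $DR_\cD\ge12M$, which is enough since $n_1\le M$. Otherwise $d_j\le D+1<R_\cD$, so $j<n$ and $\sum_{i\le j}d_i(d_i-2)>0$. This forces $d_j\ge3$, and says that $\sum_{i\le j}d_if(i)>n_1$. The terms with $i>j$ add at least $R_\cD-d_j\ge11\eps M$.
\end{proof}

For the rest of the section, fix a branch vertex $v$ and an integer $r\ge1$. Let $B_s=B_s(v)$ be the set of vertices at distance at most $s$ from $v$ in $J$. For each $G$, fix a breadth-first spanning tree $T$, rooted at $v$, of the component of $v$ in $J$.

A dart is \emph{spare} if both ends of its thread lie in $B_r$ and either its tail is a leaf (a \emph{leaf dart}) or its thread is not in $T$ (a \emph{back dart}). In both cases the other end of the thread is a branch vertex. A port is \emph{outer} if neither end of its thread lies in $B_{r+1}$.

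A \emph{$p$-switching} is a sequence of $p$ pairs, the $i$th consisting of a spare dart $(u_i,a_i)$ and an outer port $(w_i,x_i,\tau_i)$, such that the $2p$ threads involved are distinct and the $2p$ \emph{new edges} $w_ia_i$, $u_ix_i$ are distinct. Its \emph{result} $G'$ is obtained by switching $(u_i,a_i)$ with $(w_i,x_i)$ for every $i$. A thread with both ends in $B_r$ is disjoint from any thread with no end in $B_{r+1}$, and no edge of $G$ joins the two. So no new edge is a loop or an edge of $G$, and $G'\in\cG(\cD)$.

\subsection{Upper-bounding the number of switchings}

\begin{lem}\label{lem:upper}
Partition $\{1,\dots,p\}$ into two sets, of sizes $p_1$ and $p_2$. Let $X$ be the number of $p$-switchings of $G$ that use leaf darts at the indices in the first set and back darts at those in the second. Then for all $t,W>0$,
\[
\E{X\,\I{f(B_{r+1})\le t,\ d(B_r)\le W}}\le(t+Dp)^p\,n_1^{p_1}\,W^{p_2}.
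\]
\end{lem}

\begin{proof}
Take a graph $G$ with $f(B_{r+1})\le t$ and $d(B_r)\le W$, and one of its switchings counted by $X$, with result $G'$. Throughout, $B_r$ and $B_{r+1}$ refer to $G$. We show that $G$ and the switching can be recovered from $G'$ and a code, drawn from a fixed set of at most $(t+Dp)^pn_1^{p_1}W^{p_2}$ codes. As $G$ is uniform, this proves the lemma.

For each $i$, the graph $G'$ has two \emph{altered} threads. One runs from a branch vertex of $B_r$ to $w_i\notin B_{r+1}$, and ends with the edge $a_iw_i$. The other starts with the dart $(u_i,x_i)$ and ends outside $B_{r+1}$.

Run a breadth-first search from $v$ in $J(G')$ that does not cross altered threads. At each vertex of depth at most $r$, scan the darts in increasing order of their heads, treating each as follows.
\begin{enumerate}
\item[(a)] If the dart is one of the $(u_i,x_i)$, skip it.
\item[(b)] Otherwise, let $y$ be the far end of its thread. If $y$ has already been reached, do nothing. If not, issue the next $f(y)$ tickets from a roll numbered $1,2,\dots$, and then, unless the thread is altered, declare $y$ reached and add it to the queue.
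\end{enumerate}
The only switched threads of $T$ with an end in $B_r$ are those leading to the switched leaves. So the search scans the darts at exactly the vertices of $B_r$ other than these leaves, and it reaches only vertices of $B_{r+1}$. In particular it scans at most $W$ darts, among them $(u_i,x_i)$ whenever $(u_i,a_i)$ is a back dart. It never reaches any $w_i$, so for each $i$ it issues a batch of $f(w_i)\le D$ tickets for the altered thread ending in $a_iw_i$. It issues at most $t+Dp$ tickets in all.

The code records two things for each $i$. The first is the number of the $\tau_i$th ticket in the batch just described. The second is the leaf $u_i$ if $(u_i,a_i)$ is a leaf dart, and is the position of $(u_i,x_i)$ in the scanning order otherwise. The number of possible codes is as claimed.

Given $G'$ and the code, we can repeat the search. Indeed, (a) applies exactly at the recorded positions, and in (b) the thread is altered exactly when one of the tickets just issued is recorded. This identifies every $(w_i,a_i)$, $\tau_i$ and $(u_i,x_i)$, and hence $G$ and the switching.
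\end{proof}

\subsection{Lower-bounding the number of switchings}

Given a $p$-switching, call a spare dart \emph{fresh} if its thread is not used by the switching and its head is not among $u_1,a_1,\dots,u_p,a_p$.

\begin{lem}\label{lem:extend}
Suppose that $d(B_{r+1})\le\delta M$, and fix a $p$-switching with $0\le p\le M^{1/3}$. At least $n_1+10\eps M$ outer ports lie on unused threads. A fresh leaf dart can be paired with any of them to give a $(p+1)$-switching, and a fresh back dart with at least $4\eps^2M$ of them.
\end{lem}

\begin{proof}
A thread carries at most $2D$ ports. So at most $2D(\delta M+p)\le\eps M$ ports are not outer or lie on used threads, and the first claim follows from Lemma~\ref{lem:ports}.

Pair a fresh dart $(u,a)$ with one of the remaining ports $(w,x,\tau)$. Since the dart is fresh, $wa$ differs from all other new edges. So does $ux$ if $u$ is a leaf, because $u$ then lies on no used thread. For a back dart it is enough that $x\notin Z:=\{w_1,x_1,\dots,w_p,x_p\}$.

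The remaining ports involve at least $10\eps^2M$ darts $(w,x)$. Discard those with $x\in Z$ for which $w\in Z$ or $d_x\le2$. As $G$ is simple, this removes at most $|Z|^2+2|Z|=o(M)$ darts. If $(w,x)$ survives and $x\in Z$, then $x$ is a branch vertex, so $(x,w)$ is also a surviving dart, and its head is outside $Z$. Thus at least half of the surviving darts have their head outside $Z$.
\end{proof}

To have many fresh darts available, we need spare darts with many different heads. Call a set of spare darts \emph{spread} if no vertex is the head of more than $D+1$ of them. Let $\sigma=\sigma(v,r)$ be the largest size of a spread set.

\begin{lem}\label{lem:spread}
$\sigma\ge2f(B_{r-1})-f(B_r)$.
\end{lem}

\begin{proof}
Let $y\in B_{r-1}$ be a branch vertex, and let $c_y$ be the number of its children in $T$ that are branch vertices. At least $d_y-1-c_y\ge f(y)+1-c_y$ darts with tail $y$ lie on threads that lead to leaves or are not in $T$. The darts at the opposite ends of these threads are spare. Select $\max\{0,f(y)+1-c_y\}\le D+1$ of them.

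A dart selected for $y$ has as its head either $y$ or a vertex of degree two, so the darts selected for all $y$ form a spread set. Moreover $\sum_y(c_y-1)$ is at most the number of branch vertices in $B_r\setminus B_{r-1}$, and hence at most $f(B_r)-f(B_{r-1})$. The bound follows.
\end{proof}

\subsection{Putting the two counts together}

For an integer $t\ge1$, let $\cS(v,r,t)$ be the event that
\[
d(B_{r+1})\le\delta M,\qquad f(B_{r+1})\le t,\qquad\sigma\ge(1-2\eps)t.
\]
Let $X_i=X_i(v,r)$ be the number of $i$-switchings that use only leaf darts, so that $X_0=1$.

\begin{prop}\label{prop:key}
For $i\in\{0,1,2,3\}$,
\[
\E{X_i\,\I{\cS(v,r,t)}}\le C(tn_1)^i\exp\big(-c\min\{t,M^{1/3}\}\big).
\]
\end{prop}

\begin{proof}
Let $p=\lfloor\eps^2\min\{t,M^{1/3}\}/4\rfloor$. If $p\le3$ then $t$ is bounded, and the claim follows from Lemma~\ref{lem:upper} applied to $i$-switchings. So assume that $p>3$.

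Split $\cS(v,r,t)$ into two events: on $\cS_1$ there is a spread set of at least $(1-4\eps)t$ leaf darts, and on $\cS_2$ there is a spread set of at least $2\eps t$ back darts. For any $j$-switching with $j<p$, at most $2j+2j(D+1)\le4Dp\le\eps t$ darts of a spread set fail to be fresh. So by Lemma~\ref{lem:extend}, every such switching can be extended by one pair in at least
\begin{align*}
Q_1&=(1-5\eps)t\,(n_1+10\eps M)&&\text{ways using a leaf dart, on $\cS_1$,}\\
Q_2&=\eps t\cdot4\eps^2M&&\text{ways using a back dart, on $\cS_2$.}
\end{align*}
Extend each switching counted by $X_i$ in this manner $p-i$ times, and apply Lemma~\ref{lem:upper} with $W=\delta M$ to the resulting $p$-switchings. Writing $W_1=n_1$ and $W_2=\delta M$, and using $t+Dp\le(1+\eps)t$, we get
\[
\E{X_i\,\I{\cS_k}}\le\big((1+\eps)tn_1\big)^i\Big(\frac{(1+\eps)tW_k}{Q_k}\Big)^{p-i}\qquad(k=1,2).
\]
Since $n_1\le M$, the last fraction is at most $\frac{1+\eps}{(1-5\eps)(1+10\eps)}$ when $k=1$. It equals $\frac{1+\eps}4$ when $k=2$. As $\eps\le1/100$, both are at most $1/(1+\eps)$, and the proposition follows.
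\end{proof}

\section{Large and Small Components}\label{sec:comp}

Call a component $K$ of $J$ \emph{large} if $d(K)>\delta M$, and \emph{small} otherwise. Let $L=\lceil C_0\log M\rceil$, and say that $G$ is \emph{good} if $\cS(v,r,t)$ fails for all branch vertices $v$, all $1\le r\le M$ and all $L\le t\le M$. There are at most $M^3$ such events. By Proposition~\ref{prop:key} with $i=0$, we can fix $C_0$ so that whp $G$ is good.

\subsection{Bounding the diameter and the number of large components}

\begin{lem}\label{lem:diam}
There is $\Lambda=O(\log M)$ such that if $G$ is good, then every component of $J$ has diameter at most $\Lambda$.
\end{lem}

\begin{proof}
Let $r_0=L+2\lceil D\log M\rceil$. We claim that $d(B_{r_0}(v))>\delta M$ for every branch vertex $v$ whose component is not contained in $B_{r_0}(v)$. Suppose this fails for $v$. The internal vertices of a path in $J$ are branch vertices, so $f(B_L)\ge L$. For $L<r<r_0$, the event $\cS(v,r,f(B_{r+1}))$ fails although its first two conditions hold. With Lemma~\ref{lem:spread}, this gives
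\[
2f(B_{r-1})-f(B_{r+1})\le\sigma(v,r)<(1-2\eps)f(B_{r+1}),
\]
so $f(B_{r-1})<(1-\eps)f(B_{r+1})$. Iterating, $f(B_L)<(1-\eps)^{D\log M}M\le1$. This contradiction proves the claim.

Put $\Lambda=(2r_0+1)/\delta$. A shortest path of length greater than $\Lambda$ has $1/\delta$ internal vertices at pairwise distances greater than $2r_0$. Their balls of radius $r_0$ are disjoint, and by the claim each has total degree greater than $\delta M$. This is impossible.
\end{proof}

\begin{lem}\label{lem:unique}
Whp $J$ has at most one large component.
\end{lem}

\begin{proof}
For $y,z\in V(J)$, let $\cA_{yz}$ be the event that $G$ is good and that $y$ and $z$ lie in different large components. On $\cA_{yz}$, choose a thread from each of these components, in at least $(\delta M/2)^2$ ways. Let $(u,a)$ be a dart of the first thread with tail as far as possible from $y$, and $(w,x)$ a dart of the second with tail as close as possible to $z$. Switching them gives a graph $G'\in\cG(\cD)$. By Lemma~\ref{lem:diam} and the choice of darts, $y$ and $z$ are at distance at most $2\Lambda+1$ in $J(G')$.

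Given $G'$, the darts $(w,a)$ and $(u,x)$ determine $G$ and our choices. Every path from $y$ to $z$ in $J(G')$ uses the thread of one of these darts. Fixing one shortest path, we see that there are at most $4(2\Lambda+1)M$ possibilities for them. Hence $\p{\cA_{yz}}=O(\Lambda/M)$, and
\[
\E{\sum_{y,z}d_yd_z\I{\cA_{yz}}}=O(M\log M).
\]
If $G$ is good and $J$ has two large components, the sum exceeds $\delta^2M^2$. The lemma follows from Markov's inequality.
\end{proof}

\subsection{Bounding the small components}

In this subsection we take $r=M$, so that $B_{r-1}=B_r=B_{r+1}$ is the vertex set of the component $K_v$ of $J$ containing the branch vertex $v$. Lemma~\ref{lem:spread} then reads $\sigma\ge f(K_v)\ge1$. So if $K_v$ is small, $\cS(v,M,t)$ occurs with $t=\sigma\le M$. Summing Proposition~\ref{prop:key} over $1\le t\le M$ gives
\begin{equation}\label{eq:moments}
\E{X_i\,\I{K_v\text{ is small}}}\le Cn_1^i\qquad(i=1,2,3).
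\end{equation}

\begin{lem}\label{lem:small}
If $G$ is good, every small component has at most $L$ branch vertices and at most $2L$ subdivided threads.
\end{lem}

\begin{proof}
A component with no branch vertex is a single thread. If $K_v$ is small, then by the above $f(K_v)\le\sigma<L$, which bounds the number of branch vertices. Thus fewer than $L$ threads of $T$ join two branch vertices. Every other subdivided thread of $K_v$ carries a spare dart whose head is internal to it. One such dart from each forms a spread set, so there are at most $\sigma<L$ of these threads.
\end{proof}

\begin{lem}\label{lem:leaves}
For $k\ge12$, the probability that some small component has at least $k$ leaves is $O(\nu/k^3+1/k)$.
\end{lem}

\begin{proof}
Call such a component \emph{bad}. It contains a branch vertex.

Suppose first that $K_v$ is bad and that no vertex of $G$ is adjacent to more than $k/4$ of its leaves. In building a $3$-switching from leaf darts, we have at least $k/2$ fresh darts at each step. So $X_3\ge(5\eps kM)^3$ by Lemma~\ref{lem:extend}. By \eqref{eq:moments} this has probability $O(k^{-3})$ for each $v$, and hence $O(\nu/k^3)$ in total.

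Any other bad component contains a vertex $v$ that is adjacent in $G$ to more than $k/4$ leaves. This vertex belongs to the deterministic set of branch vertices
\[
A=\{w:k/4<d_w\le\delta M\},
\]
which we may assume is nonempty. If $w\in A$ and $K_w$ is bad, then $X_1(w,M)\ge10\eps kM$, and by \eqref{eq:moments} this has probability $O(1/k)$. By Markov's inequality, with probability $1-O(1/k)$ at most half of $A$ lies in bad components.

It remains to consider, for $v\in A$, the event that $K_v$ is small, $v$ is adjacent to more than $k/4$ leaves, and $|A\setminus K_v|\ge|A|/2$. On this event, choose two leaf darts $(u_1,v)$ and $(u_2,v)$, in $\Omega(k^2)$ ways. Pair the first with a port whose tail $w_1$ lies in $A\setminus K_v$, in at least $|A|k/8$ ways. Pair the second with an outer port on an unused thread whose tail $w_2$ is not $w_1$. By Lemma~\ref{lem:extend} there are at least $10\eps M-D\delta M\ge9\eps M$ of these. The new edges $w_1v,w_2v,u_1x_1,u_2x_2$ are distinct, so $X_2=\Omega(k^3|A|M)$. By \eqref{eq:moments} the event has probability $O\big(n_1^2/(k^3|A|M)\big)$. The sum of this over $v\in A$ is $O(\nu/k^3)$, since $n_1\le\nu\le M$.
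\end{proof}

\begin{lem}\label{lem:onecycle}
Whp no small component contains more than one cycle.
\end{lem}

\begin{proof}
Whp $G$ is good and, by Lemma~\ref{lem:leaves}, every small component $K$ has fewer than $M^{2/5}$ leaves. By Lemma~\ref{lem:small} and the simplicity of $G$, such a $K$ has at most $2L+L^2$ threads not ending in a leaf. So whp every small component satisfies
\begin{equation}\label{eq:tiny}
f(K)\le DL\qquad\text{and}\qquad d(K)\le3M^{2/5}.
\end{equation}

Suppose that $K$ satisfies \eqref{eq:tiny} and has two cycles. Then $K=K_v$ for a branch vertex $v$, and two of its threads are not in $T$. Let $(u_1,a_1)$ be a dart of the first. The second has a dart whose head is not $u_1$ or $a_1$: this is clear if it is subdivided, and otherwise it is an edge of $G$ different from $u_1a_1$. So by Lemma~\ref{lem:extend} there are at least $(4\eps^2M)^2$ $2$-switchings using back darts. By Lemma~\ref{lem:upper}, the probability of this situation for a given $v$ is at most
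\[
\frac{(DL+2D)^2(3M^{2/5})^2}{(4\eps^2M)^2}=o(1/M).
\]
A union bound over $v$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $h(n)\le\log n$. Put $k=\nu^{1/3}h(n)\le n^{1/3}h(n)$, and recall that $M=2m^{\neq2}\le2m$.

By Proposition~\ref{prop:cycles} and Markov's inequality, whp the cycle components have at most $\frac mM\log M$ vertices in total, so they satisfy all the required bounds. Every other component of $G$ is a subdivision of a component of $J$.

Given $J$, fix a shortest path between each pair of its vertices that lie in a common component. Apply Proposition~\ref{prop:lengths} to each of these paths, to each single thread, and to the edge set of each component. These are $O(M^2)$ sets, so whp its conclusion holds for all of them.

Any two vertices in a common non-cycle component of $G$ are connected within the union of two threads and one of the fixed paths. By Lemma~\ref{lem:diam}, whp each such path has $O(\log M)$ threads. So whp every component has diameter $O(\frac mM\log M)$, which proves (1).

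By Lemmas~\ref{lem:small}, \ref{lem:leaves} and~\ref{lem:onecycle}, whp every small component of $J$ has at most $k+L$ vertices and at most one cycle. It therefore has at most $k+L$ threads, of which at most $2L$ are subdivided. The corresponding component of $G$ then has at most one cycle and
\[
O\Big(k+\frac mM\log M\Big)
\]
vertices. By Lemma~\ref{lem:unique}, whp we have now accounted for all components of $G$ with at most one exception. Finally, $m/M\le\frac12+n/M$, $M\le n^2$ and $M\to\infty$, so the displayed bound is $o(n)$. Since $G$ has a giant component, whp the exception is the largest component. This proves (2).
\end{proof}

\end{document}
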